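\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Boo}{\{0,1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A Short Proof of the Polynomial Distance Lemma\\ Over Boolean Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ore-DeMillo-Lipton-Schwartz-Zippel (ODLSZ) lemma bounds from below the number of
points of a grid at which a low-degree polynomial is non-zero. Amireddy, Behera,
Srinivasan and Sudan (ICALP 2025) proved an analogue for the Boolean slice, the set of
points of $\Boo^n$ of Hamming weight $k$. With $t=\min\{k,n-k\}$, they showed that a
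polynomial of degree $d\le t^{\varepsilon}$ over an Abelian group either vanishes on the
slice or is non-zero on at least a $(t/n)^d(1-t^{-\varepsilon})$ fraction of it. Their
proof uses eigenvalue bounds, hypercontractivity, and a reduction to cyclic groups.

We prove this theorem by a short induction on $n$, based on Pascal's rule and one
cancellation of top-degree terms. The induction gives the exact answer: for all $d<t$ and
every non-trivial Abelian group, the least possible number of non-zeroes is
$\binom{n-d}{t-d}$ if $k\ne n/2$ and $2\binom{n-1-d}{t-1-d}$ if $k=n/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Over the Boolean cube, the ODLSZ lemma \cite{Ore,DL,Zip,Sch} says that a non-zero
multilinear polynomial of degree $d$ has at least $2^{n-d}$ non-zeroes, which is the
number that a monomial has. Its proof is a few lines of induction. Amireddy, Behera,
Srinivasan and Sudan \cite{ABSSa} studied the same problem on the \emph{slice}
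$\Boo^n_k$, which consists of the points of the cube with exactly $k$ ones. They showed
that a monomial is again close to extremal, but their argument is long and analytic. This
leaves a natural question:
\begin{center}
\emph{Does the distance lemma over the slice also have a short inductive proof?}
\end{center}
We show that it does. The following is the main theorem of \cite{ABSSa}, with an explicit
value in place of their unspecified constant $\varepsilon>0$.

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{ABSSa}}]\label{thm:main}
Let $\varepsilon=1/3$. Let $G$ be an Abelian group, let $t=\min\{k,n-k\}\ge1$, and let
$0\le d\le t^{\varepsilon}$. If a degree-$d$ polynomial $P$ over $G$ is non-zero at some
point of $\Boo^n_k$, then
\[
\Pr_{\bx\sim\Boo^n_k}[P(\bx)\ne0]\;\ge\;
\Big(\frac tn\Big)^{d}\Big(1-\frac1{t^{\varepsilon}}\Big).
\]
\end{theorem}

We deduce it from an exact count, which is better suited to induction.

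\begin{theorem}[Exact distance lemma]\label{thm:exact}
Let $G$ be an Abelian group and let $0\le d\le t=\min\{k,n-k\}$. Let $P$ be a degree-$d$
polynomial over $G$ with $N\ge1$ non-zeroes in $\Boo^n_k$.
\begin{enumerate}
\item If $k\ne n/2$, then $N\ge\binom{n-d}{t-d}$.
\item If $k=n/2$ and $d<t$, then $N\ge2\binom{n-1-d}{t-1-d}$.
\end{enumerate}
\end{theorem}

\paragraph{Tightness.} Both bounds are attained whenever $G$ has an element $g\ne0$. In
the first, take $g\prod_{j\le d}x_j$ if $k<n/2$ and $g\prod_{j\le d}(1-x_j)$ if $k>n/2$.
In the second, take $g\prod_{j\le d}(x_j+x_{d+1}-1)$, made multilinear using $x_i^2=x_i$.
This polynomial equals $\pm g$ when $x_1=\dots=x_{d+1}$ and is zero otherwise. It
therefore has $\binom{n-1-d}{k-1-d}+\binom{n-1-d}{k}=2\binom{n-1-d}{t-1-d}$ non-zeroes on
the balanced slice. For $d=1$ and $G=\mathbb{F}_2$ it is the example $x_1+x_2+1$ of
\cite{ABSSa}.

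\paragraph{Proof Techniques.} Suppose $k<n/2$, and split the non-zeroes of $P$ according
to the value of one variable. The two parts lie in $\Boo^{n-1}_{k-1}$ and $\Boo^{n-1}_k$.
If both are non-empty and the induction hypothesis applies to both, then Pascal's rule
gives $\binom{n-d}{k-d}$. The obstacle is the case $n=2k+1$. There the second part lies
in a balanced slice, where the bound we want is false in general, as the last example
shows.

However, a balanced slice is closed under complementing all the bits. On it we can compare
$P(\bx)$ with $(-1)^dP(\bar\bx)$, where $\bar\bx$ is the complement of $\bx$. These have
the same terms of degree $d$, so their difference has degree $d-1$. Wherever the
difference is non-zero, $P$ is non-zero at $\bx$ or at $\bar\bx$. Choosing one point from
each complementary pair puts us on the imbalanced slice $\Boo^{n-2}_{k-1}$, where the
bound for degree $d-1$ is exactly the term missing from Pascal's rule. A small lemma on
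set systems chooses the splitting variable so that neither the difference nor the first
part vanishes. The balanced case then follows by one more split.

This is the entire argument, and it relies on no outside result. For comparison,
\cite{ABSSa} starts from a weaker distance lemma and treats the balanced slice first, by
bounding the eigenvalues of a random walk and applying hypercontractivity. It reaches the
other slices through random restrictions, a basis due to Wilson, Lucas's theorem, and the
structure theorem for finitely generated Abelian groups. We need none of these steps.

\paragraph{Related Work.} To our knowledge, the proof in \cite{ABSSa} is the only earlier
proof of Theorem~\ref{thm:main}. The same authors treat balanced multislices by spectral
methods in \cite{ABSSb}, and the theorem is used for low-degree testing in \cite{ABSSW}.
The weaker bound $N\ge\binom{n-2d}{k-d}$ was known by elementary induction. It is due to
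Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite[Lemma 5.1.6]{ABPSS} over Abelian
groups, and the real case appears in the proof of \cite[Lemma 5.2]{KK} by Keller and
Klein.

Special cases of Theorem~\ref{thm:exact} over the reals are known in the language of
inclusion matrices. The case $d=1$ was studied by Longstaff \cite{Lon} and settled by
Odlyzko \cite{Odl}; see also \cite{AAK}. Answering a question of Keevash, Grosu, Person
and Szab\'o \cite{GPS} obtained the bound $\binom{n-d}{k-d}$ in characteristic zero when
$n$ is large in terms of $k$. They remark that $n\ge2^{5k}$ suffices.

Several of our ingredients are standard. Splitting along a coordinate is used for
inclusion matrices in \cite{Kee,GPS}. The subcube in Lemma~\ref{lem:two} is the kind used
in \cite{ABSSa}, and alternating sums over such subcubes are classical in design theory
\cite{GJ}. The second case of Lemma~\ref{lem:pivot} is the usual proof that the Kneser
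graph of $k$-subsets of $[2k+1]$ is connected. What we add is the complementation step at
$n=2k+1$, which lets the induction go through with the exact bound.

\subsection{An Application of the Exact Distance Lemma}

Let $W$ be the inclusion matrix whose rows are the $k$-subsets $A$ of $[n]$ and whose
columns are the $d$-subsets $T$, with entry $1$ if $T\subseteq A$ and $0$ otherwise.
Keevash's question (see \cite{GPS}) asks whether its real rank survives the deletion of
fewer than $\binom{n-d}{k-d}$ rows. Over an arbitrary field, Plaza and Xiang \cite{PX}
showed for $d<k\le n/2$ that any $(n-1)/k$ rows can be deleted.

\begin{corollary}
Let $0\le d\le k<n/2$. Over any field, deleting fewer than $\binom{n-d}{k-d}$ rows of $W$
does not change its rank.
\end{corollary}

\begin{proof}
If the rank drops, some vector $(a_T)$ is killed by all the remaining rows but not by
$W$. Then $\sum_Ta_T\prod_{i\in T}x_i$ has a non-zero in $\Boo^n_k$, and each of its
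non-zeroes there is a deleted row. Now apply Theorem~\ref{thm:exact}.
\end{proof}

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and proves
two elementary facts. Section~\ref{sec:imbalanced} contains the induction, which proves
the first part of Theorem~\ref{thm:exact}. Section~\ref{sec:balanced} deduces the second
part and then Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.} Throughout, $G$ is an Abelian group, written additively. A
\emph{degree-$d$ polynomial} is an expression
\[
P(\bx)=\sum_{T\subseteq[n],\ |T|\le d}a_T\prod_{i\in T}x_i,\qquad a_T\in G,
\]
so ``degree-$d$'' always means degree at most $d$. A \emph{non-zero} of $P$ is a point at
which its value is not $0$. We identify a point of $\Boo^n$ with the set of coordinates
where it is $1$, so that $\Boo^n_k$ is the family of $k$-subsets of $[n]$. We write
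$\bar\bx=(1-x_1,\dots,1-x_n)$.

\paragraph{Basic Tools.} We first record what two substitutions do to the top-degree
terms.

\begin{observation}\label{obs:top}
Let $P$ be a degree-$d$ polynomial.
\begin{enumerate}
\item Setting some variables to $0$ or $1$ gives a degree-$d$ polynomial in the remaining
variables. Monomials of degree exactly $d$ in those variables keep their coefficients.
\item $P(\bar\bx)$ is a degree-$d$ polynomial in $\bx$. The coefficient of each monomial
of degree exactly $d$ is $(-1)^d$ times its coefficient in $P$.
\end{enumerate}
\end{observation}

\begin{proof}
For the first part, a monomial containing a variable that is set either disappears or
drops in degree. For the second, $\prod_{i\in T}(1-x_i)$ equals
$(-1)^{|T|}\prod_{i\in T}x_i$ plus terms of lower degree.
\end{proof}

The next lemma provides a variable on which to split.

\begin{lemma}[Two non-zeroes]\label{lem:two}
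Let $d<k\le n/2$. A degree-$d$ polynomial $P$ with a non-zero in $\Boo^n_k$ has at least
two non-zeroes in $\Boo^n_k$.
\end{lemma}

\begin{proof}
Let $A$ be a $k$-set with $P(A)\ne0$, and pair its elements with $k$ distinct elements
outside $A$. Consider
\[
\sum_X(-1)^{|X\setminus A|}P(X),
\]
where $X$ ranges over the $2^k$ sets formed by choosing one element from each pair. A
monomial of degree less than $k$ contains no variable from some pair. Changing the choice
in that pair preserves the value of the monomial and reverses the sign, so the monomial
contributes $0$. Hence the sum is $0$. The term $X=A$ is non-zero, so some other term is
non-zero too.
\end{proof}

\section{Distance Lemma for Imbalanced Slices}\label{sec:imbalanced}

In this section we prove the first part of Theorem~\ref{thm:exact}. Replacing $P(\bx)$ by
$P(\bar\bx)$ exchanges the slices $k$ and $n-k$, so it is enough to prove the following.

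\begin{theorem}[Distance lemma below the middle slice]\label{thm:imbalanced}
Let $0\le d\le k<n/2$, let $P$ be a degree-$d$ polynomial, and let $S$ be the set of its
non-zeroes in $\Boo^n_k$. If $S\neq\emptyset$, then $|S|\ge\binom{n-d}{k-d}$.
\end{theorem}

When $n=2k+1$, the splitting variable comes from the next lemma, which we prove at the
end of the section.

\begin{lemma}[Choosing the variable]\label{lem:pivot}
Let $n=2k+1$, and let $S$ be a family of $k$-subsets of $[n]$ with $2\le|S|<\binom nk$.
Then $[n]$ can be partitioned into two $k$-sets $A,B$ and a single element $i$ so that
$A\in S$, $B\notin S$, and $i$ belongs to some member of $S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:imbalanced}]
We use induction on $n$, for all $k$ and $d$ at once. The bound is trivial if $d=k$,
which covers the base case $n=1$. It is also trivial if $S$ is the whole slice, which
covers $d=0$. So assume that $1\le d<k$ and $|S|<\binom nk$. By Lemma~\ref{lem:two},
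$|S|\ge2$.

For a coordinate $i$ and $b\in\Boo$, let $S_b=\{\bx\in S:x_i=b\}$. We will find an $i$
such that
\begin{equation}\label{eq:goal}
S_1\ne\emptyset\qquad\text{and}\qquad|S_0|\ge\binom{n-1-d}{k-d}.
\end{equation}
This suffices. Indeed, $d\le k-1<(n-1)/2$, so the induction hypothesis applies to
$P|_{x_i=1}$ on $\Boo^{n-1}_{k-1}$, and we get
\[
|S|=|S_1|+|S_0|\ge\binom{n-1-d}{k-1-d}+\binom{n-1-d}{k-d}=\binom{n-d}{k-d}.
\]

\textbf{Case 1: $n\ge2k+2$.} Let $i$ be a coordinate in which two points of $S$ differ,
so that $S_0$ and $S_1$ are both non-empty. Since $k<(n-1)/2$, the induction hypothesis
applies to $P|_{x_i=0}$ on $\Boo^{n-1}_k$ and gives \eqref{eq:goal}.

\textbf{Case 2: $n=2k+1$.} Take $A$, $B$ and $i$ from Lemma~\ref{lem:pivot}, so that
$S_1\ne\emptyset$. Rename the coordinates so that $i=n$ and $n-1\in A$. Define a
polynomial in $\by=(y_1,\dots,y_{n-2})$ by
\[
Q(\by)=P(\by,1,0)-(-1)^dP(\bar\by,0,0).
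\]
By Observation~\ref{obs:top}, the terms of degree exactly $d$ cancel, so $Q$ is a
degree-$(d-1)$ polynomial.

If $\by\in\Boo^{n-2}_{k-1}$, then $\bar\by$ has weight $(2k-1)-(k-1)=k$. Thus the two
points
\begin{equation}\label{eq:pair}
(\by,1,0)\qquad\text{and}\qquad(\bar\by,0,0)
\end{equation}
both have weight $k$ and last coordinate $0$. For $\by=A\setminus\{n-1\}$ they are $A$
and $B$, so at this point $Q(\by)=P(A)\ne0$. Since $0\le d-1\le k-1<(n-2)/2$, the
induction hypothesis shows that $Q$ has at least
\[
\binom{(n-2)-(d-1)}{(k-1)-(d-1)}=\binom{n-1-d}{k-d}
\]
non-zeroes in $\Boo^{n-2}_{k-1}$. For each such non-zero $\by$, at least one of the two
points in \eqref{eq:pair} lies in $S_0$. Either of these points determines $\by$, because
coordinate $n-1$ tells us which of the two forms it has. Different non-zeroes of $Q$
therefore give different points of $S_0$, and \eqref{eq:goal} follows.
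\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Suppose first that some $j\in[n]$ belongs to no member of $S$. Take distinct $A,A'\in S$
and $i\in A'\setminus A$, and let $B=[n]\setminus(A\cup\{i\})$. Then $j\in B$, so
$B\notin S$.

Otherwise every element belongs to a member of $S$, and we only need disjoint $k$-sets
$A\in S$ and $B\notin S$. Walk from a member of $S$ to a non-member, exchanging one
element at a time. Some step goes from a set $C\in S$ to a set $D\notin S$, and
$|C\cup D|=k+1$. The $k$-set $E=[n]\setminus(C\cup D)$ is disjoint from both. Take
$(A,B)=(E,D)$ if $E\in S$, and $(A,B)=(C,E)$ if $E\notin S$.
\end{proof}

\section{The Balanced Slice}\label{sec:balanced}

Fixing one variable turns the balanced slice into two imbalanced ones.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:exact}]
Here $n=2k$ and $d<t=k$. By Lemma~\ref{lem:two}, $P$ has two non-zeroes on the slice. Let
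$i$ be a coordinate in which they differ. Then $P|_{x_i=1}$ has a non-zero in
$\Boo^{n-1}_{k-1}$, and $P|_{x_i=0}$ has a non-zero in $\Boo^{n-1}_k$. Both slices are
imbalanced, and for both the smaller of the numbers of ones and zeros is $t-1\ge d$. By
the first part of the theorem, each contributes at least $\binom{n-1-d}{t-1-d}$
non-zeroes.
\end{proof}

\subsection{Putting Everything Together}

It remains to divide by the size of the slice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\Pr_{\bx\sim\Boo^n_k}[P(\bx)\ne0]$. We claim that, for every $0\le d\le t$,
\begin{equation}\label{eq:density}
\rho\;\ge\;\Big(\frac{t-d}{n}\Big)^{d}\;\ge\;
\Big(\frac tn\Big)^{d}\Big(1-\frac{d^2}{t}\Big).
\end{equation}
The second inequality is Bernoulli's inequality $(1-d/t)^d\ge1-d^2/t$. The first is
trivial for $d=t$, so let $d<t$. If $k\ne n/2$, then Theorem~\ref{thm:exact} gives
\[
\rho\ge\binom{n-d}{t-d}\bigg/\binom nt=\prod_{j=0}^{d-1}\frac{t-j}{n-j}.
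\]
If $k=n/2$, then $\binom nt=2\binom{n-1}{t-1}$, and Theorem~\ref{thm:exact} gives
\[
\rho\ge\binom{n-1-d}{t-1-d}\bigg/\binom{n-1}{t-1}=\prod_{j=1}^{d}\frac{t-j}{n-j}.
\]
Each product has $d$ factors, all at least $(t-d)/n$, which proves \eqref{eq:density}.
Finally, $d\le t^{1/3}$ implies $d^2/t\le t^{-1/3}$.
\end{proof}

For $d=1$, inequality \eqref{eq:density} gives $\rho\ge(t-1)/n$. This recovers the
improved bound for linear polynomials, which has a separate proof in
\cite[Section 6]{ABSSa}.

\end{document}
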